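\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\drar}{\dashrightarrow}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Calabi--Yau varieties fibered in curves]{On the boundedness of Calabi--Yau varieties\\ fibered in curves}
\author{Claude}
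\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E30, 14J32; Secondary: 14D06, 14J10.}
\keywords{Calabi--Yau varieties, rational fibrations, boundedness, minimal model program, Morrison--Kawamata cone conjecture.}

\begin{document}

\begin{abstract}
We show that Calabi--Yau varieties of fixed dimension $n\geq 3$ that are fibered in curves of bounded geometric genus by a nef linear system belong to finitely many algebraic families. The system may have base points, and its degree is arbitrary. Genus one is the case of elliptic Calabi--Yau varieties. Conversely, every bounded set of Calabi--Yau varieties satisfies the hypothesis for some genus. The result follows from a boundedness criterion for rational fibrations of any relative dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is an open problem, going back to Reid and Yau, whether Calabi--Yau varieties of a given dimension $n\geq 3$ form finitely many algebraic families. The difficulty is that such a variety has no preferred polarization. Much of what is known concerns varieties with a fibration, out of which one can try to build one.

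Gross proved that elliptic Calabi--Yau 3-folds are birationally bounded \cite{Gro94}. This was extended to all dimensions by Birkar, Di Cerbo, and Svaldi in the presence of a rational section \cite{BDCS24}, and by Engel, Filipazzi, Greer, Mauri, and Svaldi in general \cite{EFGMS}. Fibrations with polarized $K$-trivial fibers are treated in \cite{JJZ25}; see also \cite{Zhu26}.

To pass from birational boundedness to boundedness, one has to control possibly infinite sequences of flops. Filipazzi, Hacon, and Svaldi did so for elliptic Calabi--Yau 3-folds \cite{FHS25}. Filipazzi and Xu then proved that elliptic Calabi--Yau 4-folds not of product type are bounded \cite[Theorem~1.1]{FX26}. Their restrictions on the dimension and on the type serve only to bound the base of the fibration, and Xu's recent work on rationally connected Calabi--Yau pairs \cite{Xu26} makes both unnecessary.

In this work, we remove the restriction on the genus. By adjunction, this requires allowing base points.

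\begin{definition}\label{def:nef}
A \emph{nef fibration in curves of genus $g$} on a Calabi--Yau variety $X$ is a linear system $\mathfrak d\subset |L|$, with $L$ a nef Cartier divisor, such that:
\begin{enumerate}
\item the pull-back of $\mathfrak d$ to a $\QQ$-factorial terminalization of $X$ has no fixed components; and
\item the irreducible components of a general fiber of the rational map defined by $\mathfrak d$ are curves of geometric genus $g$.
\end{enumerate}
\end{definition}

If $X$ is smooth or terminal, (1) just says that the base locus has codimension at least 2. A Calabi--Yau variety has a nef fibration in curves of genus one if and only if it is elliptic.

\begin{theorem}\label{thm:curves}
Fix integers $n\geq 3$ and $g\geq 1$. Then, the Calabi--Yau $n$-folds admitting a nef fibration in curves of genus at most $g$ form a bounded set. Conversely, every bounded set of Calabi--Yau $n$-folds is contained in this set for some $g$.
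\end{theorem}

In particular, the smooth ones have finitely many diffeomorphism types. The case $n=4$, $g=1$ contains \cite[Theorem~1.1]{FX26}. As explained above, genus one follows from earlier work; the new content is genus at least two. There, the fibrations themselves are unbounded. For instance, take a pencil of hyperplane sections $S_t$ of a quintic 3-fold, and project $S_t$ from a line that moves with $t$ in arbitrarily large degree. All these maps are nef fibrations in curves of genus 6.

Our results use the existence of good minimal models in dimension at most $n$. This is classical for $n=3$, and it is proved in all dimensions in the recent preprints \cite{Ope26,HJL26}. We also use the main theorems of the preprint \cite{Xu26}. These inputs are stated in Theorems \ref{thm:gmm} and \ref{thm:known}.

\subsection{Additional results}

\subsubsection{Fibers of any dimension}
For genus at least two, Theorem \ref{thm:curves} is a special case of the following criterion.

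\begin{theorem}[cf.~Theorem \ref{thm:technical}]\label{thm:general}
Fix $n\geq 3$ and $v>0$. Consider the Calabi--Yau $n$-folds $X$ for which there exist:
\begin{enumerate}
\item an effective, nef and big $\QQ$-Cartier $\QQ$-divisor on $X$, with pull-back $R$ to a $\QQ$-factorial terminalization $X'$; and
\item a log resolution $W\to X'$ of $R$ and a fibration $W\to Y$ with general fiber $G$,
\end{enumerate}
such that $\vol(K_G+D|_G)\leq v$, where $D$ is the strict transform of $\Supp R$. Then, these varieties form a bounded set.
\end{theorem}

Nothing is assumed on the coefficients of $R$, on its vertical part, or on $Y$.

\begin{corollary}\label{cor:fibers}
Fix $n\geq3$ and $v>0$. The Calabi--Yau $n$-folds admitting one of the following form a bounded set:
\begin{enumerate}
\item a linear system as in Definition \ref{def:nef}(1), such that the components of the general fiber of its map are positive-dimensional varieties of general type of volume at most $v$; or
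\item a nef and big Cartier divisor $H$ and a rational fibration whose general fiber has $H$-degree at most $v$.
\end{enumerate}
\end{corollary}

\subsubsection{The fibering genus}
The \emph{fibering genus} of a variety is the least genus of a rational fibration in curves on it \cite{Voi22}. Ein and Lazarsfeld showed that it grows with the degree on K3 surfaces of Picard number one \cite{EL20}. Any mobile system on a Calabi--Yau variety becomes nef after flops, so Theorem \ref{thm:curves} also shows that Calabi--Yau $n$-folds of bounded fibering genus are birationally bounded.

We do not prove that they are bounded, that is, that nefness can be dropped from Theorem \ref{thm:curves}. Since the fibering genus is a birational invariant, this would bound all the minimal models of an arbitrary Calabi--Yau variety, as predicted by the Morrison--Kawamata cone conjecture.

\subsection{Proof strategy}
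Let $L$ be the given nef and big divisor. We keep track of a rational fibration and of an effective divisor $R$, comparable to $L$ in the pseudo-effective order, whose support is bounded on the general fiber. We then enlarge the fibers until the base is a point.

The variation of the fibers, and of the divisors on them, is controlled by the positivity of stable families \cite{Vie83,KP17}. A component of $R$ with small coefficient may vary too much to stay bounded on a larger fiber. The main new step is to truncate the coefficients of $R$ at a level $u$, determined by a pseudo-effective threshold on the base. Components with coefficient at least $u$ stay bounded, and the others are traded for a divisor on the base. For fibers of general type, the enlargement comes from the boundedness of Fano varieties; towers of Fano fibrations are used in a related way in \cite{BDCS24,Bir23b}. For $K$-trivial fibers, it comes from the cone conjecture for the base \cite{Xu26}, as in \cite{FX26}.

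At the end, $L$ is comparable to a divisor with bounded support. We use translations along irregular fibers, an idea of Kawamata \cite{Kaw97}, to turn this into a linear equivalence. The geography of log models then leaves finitely many possibilities for the ample model of $L$.

\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM98}. Divisors have real coefficients unless otherwise stated. We write $D\preceq D'$ if $D'-D$ is pseudo-effective. A \emph{klt Calabi--Yau pair} is a projective klt pair $(Z,B)$ with $K_Z+B\sim_\QQ0$.

\subsection{Calabi--Yau varieties and minimal models}
As in \cite[Definition~2.4]{FX26}, a \emph{Calabi--Yau $n$-fold} is a projective canonical $n$-fold $X$ with $K_X\sim0$, no quasi-\'etale cover of which has a non-zero reflexive $p$-form with $0<p<n$. We always take $n\geq3$, so $h^1(\cO_X)=h^2(\cO_X)=0$.

By a \emph{minimal model} of $X$ we mean a projective $\QQ$-factorial terminal one. Minimal models are again Calabi--Yau. They are isomorphic in codimension 1, and we identify their divisors. Until Section \ref{sec:main}, \emph{$X$ denotes a minimal model of a Calabi--Yau $n$-fold}.

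\begin{theorem}[{\cite[Theorem~11.1]{Ope26}, \cite[Theorem~1.1]{HJL26}}]\label{thm:gmm}
A klt pair, projective over a quasi-projective base, whose log canonical divisor is relatively pseudo-effective has a good minimal model over that base.
\end{theorem}

Hence, on a $\QQ$-factorial klt Calabi--Yau pair, every effective divisor has an MMP that ends with a semiample divisor.

\subsection{Rational fibrations}
A \emph{rational fibration} $\varphi\colon X\drar Y$ is a dominant rational map to a projective variety, possibly a point, whose general fiber is irreducible of positive dimension. We denote by $G$ a smooth projective model of this fiber, and by $R^h$ and $R^v$ the horizontal and vertical parts of a divisor $R$.

We call $Y$ \emph{high} if it is smooth and every vertical prime divisor of $X$ dominates a divisor of $Y$. This can be achieved by blowing up $Y$, and it persists under further blow-ups. As $\varphi$ is defined in codimension 1, there is a pull-back $\varphi^*$, which preserves linear equivalence and $\preceq$. For $Y$ high, we set
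\[
N=-\varphi^*K_Y .
\]
This class does not depend on $Y$, and it is pseudo-effective by weak positivity \cite{Vie83}.

\begin{lemma}\label{lem:visible}
The components of the restriction of a horizontal prime divisor of $X$ to a general fiber appear as divisors on every smooth projective model $G$. If $R$ is effective and big, then $K_G+(\Supp R^h)|_G$ is big.
\end{lemma}

\begin{proof}
A generator of $H^0(X,K_X)$ induces a regular top form on $G$ that does not vanish along these components. But a regular top form vanishes along every divisor that is exceptional over a smooth variety.

For the second claim, let $W\to X$ be a resolution. As $X$ is terminal, $K_W$ is effective and contains every exceptional divisor. So the sum of $K_W$ and the strict transform of $\Supp R$ is big. Now restrict to a general fiber.
\end{proof}

\begin{lemma}\label{lem:base}
If $\kappa(G)=0$, then on some minimal model $\varphi$ is birationally equivalent to a morphism $f\colon X\to Z$ such that $Z$ is $\QQ$-factorial and every vertical prime divisor dominates a divisor of $Z$. If a given morphism $X\to Z_0$ factors rationally through $\varphi$, we can take $f$ over $Z_0$.
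\end{lemma}

\begin{proof}
Let $M$ be the pull-back of a general very ample divisor on a smooth model $Y$ of the base. On a resolution $W$, the pull-back of $M$ is at most a multiple of $K_W$ plus a vertical divisor. Since $\kappa(G)=0$, the Iitaka fibration of $M$ is $\varphi$. As $M$ is mobile, its MMP consists of flops. Running it over $Z_0$, we obtain a morphism $X\to Z$ over $Z_0$ equivalent to $\varphi$. Choose one with $\rho(Z)$ maximal.

For any $M$ as above, the ample model of $M$ over $Z$ is birational to $Z$, hence equal to $Z$ by maximality. Very ample divisors generate $\Pic(Y)$. So, for every prime divisor $Q\subset Y$, the divisor $\varphi^*Q$ is the pull-back of a $\QQ$-Cartier divisor on $Z$. If $Y$ is high and $Q$ is the image of a vertical prime divisor, it follows that the center of $Q$ on $Z$ is a $\QQ$-Cartier divisor.
\end{proof}

We call such an $f$ a \emph{$K$-trivial fibration}, and denote its general fiber by $F$. The base is rationally connected by \cite[Proposition~2.13]{FX26}, and $N=-f^*K_Z$. A vertical divisor $V$ is \emph{degenerate} if it is effective and its support contains no $\Supp f^*Q$, for $Q\subset Z$ prime. Every vertical divisor is uniquely $f^*A+V$ with $V$ degenerate, and $A\geq0$ if the divisor is effective. The sections of $f^*A+V$ are those of $A$.

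By Theorem \ref{thm:gmm}, the Iitaka fibration of an effective non-big divisor on $X$ is equivalent to a $K$-trivial fibration, and the divisor has Iitaka dimension 0 on $F$.

\subsection{Boundedness}\label{subs:bounded}
A set of projective varieties is \emph{bounded} if its members are fibers of a single projective morphism of schemes of finite type. It suffices to check that every sequence in the set has a bounded infinite subsequence. We organize the passage to subsequences with ultraproducts; cf.~\cite{dFM09}.

Fix a non-principal ultrafilter on $\mathbb N$. From now on, \emph{varieties, maps, divisors, and numbers are sequences indexed by $i\in\mathbb N$}. We omit the index, and all assertions are meant for almost all $i$, that is, for a set of indices in the ultrafilter. A \emph{constant} does not depend on $i$. For positive numbers, $a\lesssim b$ means $a\leq cb$ for a constant $c>0$, and $a\ll b$ means $\lim a/b=0$. Exactly one of $a\lesssim b$ and $b\ll a$ holds. For divisors, $D\lesssim D'$ means $D\preceq cD'$ for a constant $c>0$. We write $\asymp$ if both $\lesssim$ and $\gtrsim$ hold.

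Let $k$ be the ultrapower of $\CC$; as a field, it is isomorphic to $\CC$. A finite diagram of varieties, subvarieties, and rational maps is \emph{bounded} if the varieties and graphs have bounded degree in constant projective spaces. This is the same as a diagram over $k$. Concretely, it consists of the fibers of a family at points that avoid any given proper closed subset of an irreducible base, and the diagram over $k$ is a base change of the generic fiber. Thus, constructions over $k$ give bounded objects, and a constructible property holds over $k$ if and only if it holds for almost all $i$. We use the following standard consequences.

\begin{enumerate}
\item[(B1)] Good minimal models over $k$ specialize to good minimal models. So the Iitaka fibration and the volume can be computed over $k$, both for a bounded klt pair with constant rational coefficients and for a bounded reduced divisor on a bounded klt Calabi--Yau pair.
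\item[(B2)] If a bounded variety of klt type has $h^1(\cO)=h^2(\cO)=0$, its rational class group is spanned by bounded divisors and agrees with the one over $k$. Indeed, in a family of resolutions, $H^2$ is spanned by line bundles after a generically finite base change.
\item[(B3)] In the span of finitely many bounded Cartier divisors, a limit of pseudo-effective classes is pseudo-effective over $k$. This follows from \cite{BDPP13}, as covering families of curves over $k$ are bounded.
\item[(B4)] A finite \'etale cover of bounded degree of a bounded open subset is bounded. This follows from generic topological triviality of families and the Riemann existence theorem.
\end{enumerate}

A \emph{bounded structure} on a variety is a birational map to a bounded variety, up to composition with bounded birational maps. Given one, we can speak of bounded models, maps, and prime divisors. A divisor has \emph{bounded support} if it is supported on a constant number of bounded prime divisors; its coefficients are arbitrary. These notions depend on the structure. By (B1), a bounded structure on $X$ or on $F$ contains a bounded minimal model.

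A reduced horizontal divisor $D$ is \emph{bounded on the fibers} of $\varphi$ if $G$ has a bounded structure for which $D|_G$ has bounded support. By Lemma \ref{lem:visible}, it suffices that the centers of its components avoid a bounded dense open subset of a bounded model. If $K_G+D|_G$ is big, the condition holds if and only if $\vol(K_G+D|_G)$ is bounded on some log smooth model, by \cite[Theorem~1.3]{HMX14} and \cite[Theorem~3.1]{HMX13}. In particular, it does not depend on the general fiber chosen.

\subsection{Known boundedness results}

\begin{theorem}\label{thm:known}
In each fixed dimension, the following hold.
\begin{enumerate}
\item \textup{\cite{Bir21}} The projective varieties $S$ with a $\frac12$-lc pair $(S,B)$ such that $B$ is big and $K_S+B\sim_\RR0$ are bounded.
\item \textup{\cite{Bir23a}} For klt Calabi--Yau pairs of fixed index, there is an $m$ such that $|mH|$ is birational for every nef and big integral divisor $H$.
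\item \textup{\cite{Bir23b}} The rationally connected bases of $K$-trivial fibrations that carry an integral divisor of positive bounded volume on $F$ are bounded up to isomorphism in codimension 1.
\item \textup{\cite{Bir24}} The canonical varieties with trivial canonical class that admit a projective birational morphism to a member of a given bounded set of normal varieties are bounded.
\item \textup{\cite[Theorems~1.3 and~1.4]{Xu26}} Rationally connected klt Calabi--Yau pairs $(Z,B)$ of fixed index are log bounded. If $Z$ is $\QQ$-factorial, $\Aut(Z,B)$ has a rational polyhedral fundamental domain on the effective nef cone.
\end{enumerate}
\end{theorem}

After running an MMP, (2) applies to any big integral divisor on a $\QQ$-factorial pair. Item (3) combines two theorems of \cite{Bir23b}: the generalized pair induced on the base is $\delta$-lc for a uniform $\delta>0$, and rationally connected generalized $\delta$-lc Calabi--Yau pairs are bounded in codimension 1.

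\subsection{Divisors on bounded varieties}

\begin{lemma}\label{lem:adapt}
Let $(Z,B)$ be a $\QQ$-factorial rationally connected klt Calabi--Yau pair of constant index, and let $A$ be a big divisor. Then, $(Z,B)$ is isomorphic in codimension 1 to a bounded $\QQ$-factorial pair on which $A$ is $\RR$-linearly equivalent to an effective divisor with bounded support.
\end{lemma}

\begin{proof}
Let $Z\drar Z_1$ be a minimal model of $A$, and let $A_1$, $B_1$ be the push-forwards. By Theorem \ref{thm:known}(5), $(Z_1,B_1)$ is bounded. It is $\QQ$-factorial over $k$, since a small $\QQ$-factorialization is an isomorphism for almost all $i$. Identify the class groups by (B2). A class that is nef and big on one fiber of a family is nef and big on the generic fiber. So each $A_1$ is nef and big over $k$.

Let $\Pi$ be the fundamental domain over $k$. The image of the automorphism group of the pair in $\mathrm{GL}(N^1)$ is finitely generated by \cite[Corollary~4.15]{Loo14}. Its generators are bounded, so the whole image is realized for almost all $i$. Hence, after composing with an automorphism of $(Z_1,B_1)$, which need not be bounded, we have $A_1\in\Pi$.

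The divisors contracted by $Z\drar Z_1$ have log discrepancy at most 1 for the bounded klt pair $(Z_1,B_1)$. So they are bounded, and we may extract them over $k$ by \cite{BCHM10}. On the resulting model, $A$ is the pull-back of $A_1$ plus an effective exceptional divisor.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $A$ be an effective divisor with bounded support on a bounded klt Calabi--Yau pair. Suppose $tH\lesssim A$ for a number $t>0$ and a big integral divisor $H$. Then, the sum $A^0$ of the components of $A$ with coefficient $\gtrsim t$ is big.
\end{lemma}

\begin{proof}
Otherwise, pass to a bounded good minimal model of $A^0$. Let $\xi$ be a general complete intersection curve of bounded degree in a general fiber of the Iitaka fibration. Then $A^0\cdot\xi=0$, so $A\cdot\xi\ll t$. But $\xi$ lies in the smooth locus, so $H\cdot\xi\geq1$.
\end{proof}

\begin{lemma}\label{lem:vertical}
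Let $f\colon X\to Z$ be a bounded $K$-trivial fibration and $H_Z$ a bounded ample divisor on $Z$. Let $E\geq0$ have bounded support and coefficients $\lesssim t$, and let $A$ be any divisor on $Z$.
\begin{enumerate}
\item If $E+f^*A$ is pseudo-effective, then $-A\lesssim tH_Z$.
\item Every degenerate divisor $V$ has bounded support. If $E+V+f^*A$ is $\RR$-linearly equivalent to an effective divisor $C$ having no component in common with $V$, then the coefficients of $V$ are $\lesssim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), intersect with $\dim F$ general members of a bounded very ample system and push forward to $Z$.

For (2), note that the fibers are integral over a bounded open set. Suppose the largest coefficient $s$ of $V$ satisfies $s\gg t$. Then $V_0=\lim V/s$ is a non-zero degenerate divisor over $k$. Cut down to a fibered surface by general hyperplanes of $Z$ and of $X$. By Zariski's lemma, some component of $V_0$ is covered by bounded $f$-contracted curves $\xi$ with $V_0\cdot\xi<0$. Then $0\leq C\cdot\xi=E\cdot\xi+V\cdot\xi<0$, a contradiction.
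\end{proof}

\section{Main technical results}

\subsection{Variation of the fibers}

\begin{proposition}\label{prop:moduli}
Let $\varphi\colon X\drar Y$ be a rational fibration with $\dim Y>0$. Let $D$ be a reduced horizontal divisor, bounded on the fibers, with $K_G+D|_G$ big. Then, on every sufficiently high $Y$, there is a divisor $\Sigma=\Lambda+\Delta$, with $\Lambda$ a member of a free linear system and $\Delta$ reduced, such that:
\begin{enumerate}
\item $\varphi^*\Sigma\lesssim D+N$;
\item if $D'\leq D$ is reduced and $K_G+D'|_G$ is big, then $D\lesssim D'+\varphi^*\Sigma+N$;
\item if $D=0$, there are a constant $m_0>0$ and a non-zero divisor $N_0\in|m_0N|$ such that $N_0^h|_G$ is contained in an $m_0$-canonical divisor;
\item if a prime divisor $Q$ is not in $\Supp\Sigma$, then $\varphi^*Q$ is prime or zero; and
\item let $Y\drar Y'$ be a birational contraction and $Y'\to Z$ a fibration whose general fiber $S$ is bounded. If the push-forward of $\Sigma$ has bounded degree on $S$, then the general fiber of $X\drar Z$ has a bounded structure for which $D$ and the map to $S$ are bounded.
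\end{enumerate}
On a higher model, the new $\Sigma$ is supported on the total transform of the old one.
\end{proposition}

\begin{proof}
{\bf Step 1:} We construct a family that does not depend on $i$.

Take a resolution on which $\varphi$ is a morphism and the strict transform of $D$ is smooth. Let $(G^c,\frac12D^c)$ be the log canonical model of the generic fiber with boundary $\frac12D$. It is a klt stable pair over $\CC(Y)$, of constant dimension and volume by (B1). Stable pairs with these invariants have a projective coarse moduli space, their $\mathrm{Isom}$ schemes are finite and unramified, and every subvariety of the moduli space has a finite cover carrying a stable family \cite{Kol23,KP17}.

Let $\mu$ be the moduli map of $Y$, and let $M$ be the smallest closed subvariety containing its image for almost all $i$. Then, the generic point of $\mu(Y)$ avoids any given proper closed subset of $M$. Fix a finite cover $T\to M$, with $T$ normal, carrying a stable family $(\cG,\frac12\cD)$. It has maximal variation and klt general fiber. Hence
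\[
\cP=K_{\cG/T}+\tfrac12\cD
\]
is big, by \cite{KP17} or \cite[Proposition~2.15]{PX17}.

Fix a log resolution $\widetilde\cG$, and let $\Theta$ be the union of the horizontal exceptional divisors and the strict transform of $\cD$. After enlarging $T$, the components of $\Theta$ have irreducible general fibers. Fix a very ample effective divisor $\Lambda_M$ on $M$, zero if $M$ is a point, over whose complement $M$ is smooth, $T\to M$ is \'etale, the fibers are klt, and $(\widetilde\cG,\Theta)$ is log smooth over $T$. We take $Y$ high with $\mu$ a morphism, and set $\Lambda=\mu^*\Lambda_M$.

{\bf Step 2:} We define $\Delta$ and describe the inertia along it.

Consider the pairs $(t,\iota)$, where $t$ lifts the generic point of $Y$ to $T$ and $\iota$ is an isomorphism of $(G^c,\frac12D^c)$ with the fiber over $t$. They form a non-empty finite \'etale $\CC(Y)$-scheme $I$ of bounded degree. Let $Y^+$ be the normalization of $Y$ in its splitting field, with Galois group $\Gamma$ of constant order $e$. Let $\Delta$ be the sum of the branch divisors of $Y^+\to Y$ that are not in $\Supp\Lambda$. The last sentence of the statement follows from purity of the branch locus.

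Fix a point of $I$. It gives a morphism $t\colon Y^+\to T$ and a stable family $(U,\frac12D_U)\to Y^+$. By uniqueness of stable extensions, the family is independent of the chosen point, and $\Gamma$ acts on it. Let $q\colon X^+\to X$ be the normalization of $X$ in $\CC(U)$.

Let $Q^+\subset Y^+$ lie over a component $Q$ of $\Delta$. We claim that its inertia group acts faithfully on the fiber $U_0$ over the generic point of $Q^+$. Work over the strict henselizations, and take any point $(t',\iota')$ of $I$. Since $T\to M$ is \'etale there, $t'$ is invariant under inertia. So an inertia element $\sigma$ changes $\iota'$ by an automorphism of $t'^*\cG$. If $\sigma$ is trivial on $U_0$, this automorphism is trivial on the closed fiber. It is then trivial, because $\mathrm{Isom}$ is unramified. Thus $\sigma$ fixes every point of $I$, and $\sigma=1$.

{\bf Step 3:} We estimate orders of vanishing along vertical divisors.

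Let $m$ be a positive even integer with $m\cP$ Cartier, and let $\ell$ be an integer. Fix a non-zero section $s$ of $m\cP-\ell\Lambda_M$ on $\cG$. Its pull-back to $U$ is a non-zero rational relative $m$-canonical form. We view it as a rational section of $q^*(mK_X-m\varphi^*K_Y)\sim q^*(mN)$.

Let $P\subset X$ be a prime divisor over $Q\subset Y$, of multiplicity $b$ in $\varphi^*Q$. Let $P^+\subset X^+$ lie over $P$ with ramification index $\rho\leq e$, and let $Q^+$ be its image in $Y^+$. Over the generic point of $Q^+$, the pair $(U,\frac12D_U+U_0)$ is lc. Let $a\in\frac1m\mathbb Z_{\geq0}$ be the log discrepancy of $P^+$ for this pair.

A local generator $\eta$ of $K_Y+Q$ also generates $K_{Y^+}+Q^+$. So $s\otimes\eta^m$, as a section of $m(K_{X^+}+P^+)=q^*m(K_X+P)$ near $P^+$, has order at least $ma+\ell\rho\operatorname{ord}_P\varphi^*\Lambda$. Therefore, as a section of $q^*(mN)$,
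\begin{equation}\label{eq:order}
\operatorname{ord}_{P^+}s\ \geq\ ma+m\rho(b-1)+\ell\rho\operatorname{ord}_P\varphi^*\Lambda .
\end{equation}

Now suppose $Q\subset\Delta$. Then the pair is plt, so $a=0$ only if $P^+=U_0$. In that case, Step 2 gives $\rho=1$ and $b\geq2$. Hence $b\geq2$ or $ma\geq1$, and in both cases
\begin{equation}\label{eq:delta}
ma+m\rho(b-1)\geq \rho b/e .
\end{equation}

{\bf Step 4:} We prove (1)--(4).

As $\cP$ is big, we may take $\ell=1$. Along horizontal divisors of $X$, the poles of $s$ are bounded by $\frac m2D$. By \eqref{eq:order} and \eqref{eq:delta},
\[
\operatorname{div}(s)+\tfrac m2q^*D\ \geq\ q^*\varphi^*(\Lambda+\tfrac1e\Delta).
\]
Pushing forward gives (1). If $D=0$, set $N_0=q_*\operatorname{div}(s)$ and $m_0=em$. For $m$ large, there is a second such section, independent of $s$ on the general fiber. So $\operatorname{div}(s)$ moves and $N_0\neq0$, which gives (3).

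By Lemma \ref{lem:visible}, the components of $D$ on the fiber are components of $\Theta$. So $D'$ corresponds to a divisor $\Theta'\leq\Theta$, which we may take independent of $i$. By invariance of log plurigenera \cite[Theorem~1.8]{HMX13}, $K+\frac12\Theta'$ is big on the generic fiber of $\widetilde\cG\to T$. Choose there a non-zero section of $m(K+\frac12\Theta')-\Theta$. After multiplication by a function on $T$, it extends to a section of $m\cP-\ell\Lambda_M$ for some $\ell\leq0$. Then \eqref{eq:order} gives $D\preceq mN+\frac m2D'-\ell\varphi^*\Lambda$, which proves (2).

If $Q\not\subset\Supp\Sigma$, then $q$ is \'etale along $P^+$. So the pull-back of a generator of $K_X$ does not vanish along $P^+$. As in Lemma \ref{lem:visible}, $P^+$ is not exceptional over the smooth family $t^*\widetilde\cG$. Hence it is the fiber over $Q^+$, and (4) follows.

{\bf Step 5:} We prove (5).

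The map $\mu|_S$ is bounded, since $\Lambda$ has bounded degree on $S$. Let $S^\circ$ be the complement of $\Sigma$ in the smooth locus of $S$. By purity, $Y^+$ induces an \'etale $\Gamma$-cover $S^+\to S^\circ$, which is bounded by (B4). The map $S^+\to T$, and the isomorphisms defining the action of $\Gamma$ on $S^+\times_T\cG$, are sections of bounded finite $S^+$-schemes. So they are bounded. Thus $(S^+\times_T\cG)/\Gamma$ gives a bounded structure on the fiber of $X\drar Z$, with a bounded map to $S$. The centers of the components of $D$ lie in the image of $\Theta$, so they are bounded.
\end{proof}

\subsection{Truncating the coefficients}
For the rest of this section, fix a big $\QQ$-divisor $L$ on $X$ that is semiample on some minimal model. In particular, $L$ is $\QQ$-linearly equivalent to an effective divisor containing none of finitely many given prime divisors.

\begin{definition}
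A pair $(\varphi,R)$ is \emph{admissible} if $\varphi$ is a rational fibration, $R$ is an effective divisor with $R\asymp L$, and $\Supp R^h$ is bounded on the fibers of $\varphi$.

If $G$ is of general type, the \emph{level} of $(\varphi,R)$ is $r=\infty$. If $\varphi$ is a $K$-trivial fibration, it is the largest $r$ such that the components of $R^h$ with coefficient at least $r$ have a sum that is big on $F$.
\end{definition}

We write $R_{\geq u}$ for the part of $R$ whose coefficients are at least $u$. We take $N_0$ as in Proposition \ref{prop:moduli}(3) if $G$ is of general type, and $N_0=0$ in the $K$-trivial case.

\begin{lemma}\label{lem:truncate}
Let $(\varphi,R)$ be admissible of level $r$, with $\dim Y>0$. There are a high model $Y$, a constant $c>0$, and effective divisors $A_u$ on $Y$, for real numbers $0<u\leq r$, such that:
\begin{enumerate}
\item $A_u$ is continuous and non-decreasing in $u$, and it contains an ample divisor independent of $u$;
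\item $\varphi^*A_u\preceq c(L+uN)$;
\item $R\lesssim R_{\geq u}+\varphi^*A_u+uN$;
\item $A_u/(2cu)$ is $\RR$-linearly equivalent to an effective snc divisor with coefficients at most $\frac12$; and
\item let $Y\drar Y'\to Z$ and $S$ be as in Proposition \ref{prop:moduli}(5), and suppose that $A_u$ has degree $\lesssim u$ on $S$. Then, for one bounded structure on the general fiber of $X\drar Z$, the restrictions of the following have bounded support: $R_{\geq u}$; $N_0$; the sum of the reducible divisors $\varphi^*Q$; and the sum of the prime divisors whose image in $S$ has codimension at least 2 or lies in a given bounded divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a component $P$ of $R+N_0$ the weight $r_P=\infty$ if $P\subset\Supp N_0$, and its coefficient in $R$ otherwise. Then
\begin{equation}\label{eq:weights}
\textstyle\sum_P\min(r_P,u)P\leq R+uN_0\lesssim L+uN.
\end{equation}
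Let $P_1,\dots,P_p$ be the horizontal components, with weights $r_1\geq\dots\geq r_p$. Set $r_0=\infty$ and $D_j=P_1+\dots+P_j$. By Proposition \ref{prop:moduli}(3), $D_p$ is bounded on the fibers, so $p$ is constant. Let $j_0$ be minimal with $K_G+D_{j_0}|_G$ big; it exists by Lemma \ref{lem:visible}, and $r=r_{j_0}$.

For $j\geq j_0$, let $\Sigma_j$ be the divisor associated with $D_j$ in Proposition \ref{prop:moduli}. For a prime divisor $Q\subset Y$, let $r_Q$ be the largest weight of a component over $Q$, or 0 if there is none. Take $Y$ so high that all the $\Sigma_j$ and all the $Q$ with $r_Q>0$ together have snc support. As $L$ is big, there is an effective ample divisor $A_0$ with $\varphi^*A_0\preceq L$. Define
\[
A_u=A_0+\sum_{j\geq j_0}\min(r_j,u)\Sigma_j+\sum_Q\min(r_Q,u)Q .
\]
Then (1) is clear. For (4), take $c\geq p+2$, and replace $A_0$ and the free parts of the $\Sigma_j$ by general members.

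By Proposition \ref{prop:moduli}(1) and \eqref{eq:weights}, we have
\[
\min(r_j,u)\varphi^*\Sigma_j\lesssim \min(r_j,u)(D_j+N)\lesssim L+uN.
\]
The terms of the last sum with $Q\subset\Supp\Sigma_{j_0}$ add up to at most $u\Sigma_{j_0}$. For the other $Q$, the divisor $\varphi^*Q$ is prime by Proposition \ref{prop:moduli}(4), so \eqref{eq:weights} applies. No constant here depends on $u$. This proves (2).

For (3), the vertical part of $R-R_{\geq u}$ is at most $\varphi^*A_u$, and its part supported on $N_0$ is at most $uN_0$. The remaining terms are $r_jP_j$ with $r_j<u$, so that $j>j_0$. By Proposition \ref{prop:moduli}(2),
\[
r_jP_j\lesssim r_j(D_{j_0}+\varphi^*\Sigma_j+N)\lesssim R_{\geq u}+\varphi^*A_u+uN .
\]

For (5), let $j$ be maximal with $r_j\geq u$. Then $\Sigma_j$, $\Sigma_{j_0}$, and the sum of the $Q$ with $r_Q\geq u$ have bounded degree on $S$. Apply Proposition \ref{prop:moduli}(5) to $D_j$, and take a bounded smooth model with a morphism to $S$. By Lemma \ref{lem:visible}, each listed component appears on this model. If it is not in $D_j$, it lies over a bounded proper closed subset of $S$, namely one of the above divisors or the non-flat locus.
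\end{proof}

\subsection{Fibers of general type}

\begin{proposition}\label{prop:gentype}
If there is an admissible pair, then there is an admissible pair $(f,R)$ with $f$ a $K$-trivial fibration.
\end{proposition}

\begin{proof}
Choose $(\varphi,R)$ admissible with $\dim Y$ minimal. Suppose that $G$ is of general type, so that $\dim Y>0$. Apply Lemma \ref{lem:truncate}, and consider $K_Y+A_u/(2cu)$. For small $u$, it is big. If it is pseudo-effective, then
\[
2cuN\preceq\varphi^*A_u\preceq c(L+uN),
\]
and hence
\begin{equation}\label{eq:absorb}
uN\preceq L,\qquad \varphi^*A_u\preceq 2cL .
\end{equation}
Since $N_0\neq0$, this fails for large $u$. So we can choose $u$ such that the divisor is pseudo-effective and not big.

Let $B\sim_\RR A_u/(2cu)$ be as in Lemma \ref{lem:truncate}(4). Then $(Y,B)$ is $\frac12$-lc and $B$ is big. By \cite{BCHM10}, it has a good minimal model $Y\drar Y'$, with Iitaka fibration $Y'\to Z$ and $\dim Z<\dim Y$. On the general fiber $S$, we have $K_S+B_S\sim_\RR0$. By Theorem \ref{thm:known}(1), $S$ is bounded. So $B_S$ has bounded degree, and $A_u$ has degree $\lesssim u$ on $S$.

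Write $K_Y+B\sim_\RR E\geq0$, where each component of $E$ is contracted on $Y'$ or vertical over $Z$. Then $\varphi^*A_u\sim_\RR 2cu(N+\varphi^*E)$. Set
\[
R'=R_{\geq u}+uN_0+u\varphi^*E .
\]
We have $R'\lesssim L$ by \eqref{eq:absorb}, and $R\lesssim R'$ by Lemma \ref{lem:truncate}(3). By Lemma \ref{lem:truncate}(5), the pair $(X\drar Z,R')$ is admissible. This contradicts the minimality of $\dim Y$.

So $G$ is not of general type. By (B1), its Iitaka fibration is bounded. Hence the relative Iitaka fibration of $\varphi$, together with $R$, is admissible. Its fibers have positive dimension and Kodaira dimension 0, and we conclude by Lemma \ref{lem:base}.
\end{proof}

\subsection{$K$-trivial fibers}
The next lemma is a variant of the main result of \cite{JJZ25}. We include a proof, since we need to control the linear equivalence class of the polarization.

\begin{lemma}\label{lem:polarize}
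Let $f\colon X\to Z$ be a $K$-trivial fibration with $\dim Z>0$. Let $D$ be a reduced horizontal divisor that is big on $F$ and bounded on the fibers.
\begin{enumerate}
\item Suppose $Z$ has the bounded structure given by an isomorphism in codimension 1 with a bounded variety. Then, $X$ has a bounded structure for which $f$ is bounded and $D\sim_\RR E+f^*Q$, where $E\geq0$ has bounded support and bounded coefficients.
\item There is a klt Calabi--Yau pair $(Z,B)$ of constant index.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute degrees on the bounded model of $Z$. Among the integral divisors $Q_0$ on $Z$ with $D-f^*Q_0$ big, choose one of maximal degree. By Theorem \ref{thm:known}(2), there is $C\in|m(D-f^*Q_0)|$ with $m$ constant. Since $C|_F\sim mD|_F$, the divisor $\Supp C^h$ is bounded on the fibers. Apply Proposition \ref{prop:moduli} to it, and push $\Sigma$ forward to $Z$. For a constant $c$, we have $f^*\Sigma\preceq c(C-f^*K_Z)$. Adding the big divisor $C$, we see that
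\[
D-f^*(Q_0+Q_1)\ \text{ is big, where }\ Q_1=\tfrac1{2m}\left(K_Z+\tfrac1c\Sigma\right).
\]
By (B2), $Q_1$ is $\RR$-linearly equivalent to a divisor with bounded support. Its round-down has degree at most 0, by the choice of $Q_0$. Hence $\Sigma$ has bounded degree.

By Proposition \ref{prop:moduli}(5), applied to the map from $Z$ to a point, $X$ has a bounded structure for which $f$ and $C^h$ are bounded. By Lemma \ref{lem:base} over $k$, we may assume that $f$ is a bounded morphism; this changes $X$ and $Z$ only in codimension 2. Write $mD\sim_\RR C^h+V+f^*(mQ)$ with $V$ degenerate. Then (1) follows from Lemma \ref{lem:vertical}(2).

By Theorem \ref{thm:known}(3), a structure on $Z$ as in (1) exists. Then (2) follows from the canonical bundle formula \cite{Amb05}, applied to $f$ over $k$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(f,R)$ be admissible with $f$ a $K$-trivial fibration, and let $t>0$. Let $D^+$ be the sum of the components of $R^h$ with coefficient $\gg t$. If $D^+|_F$ has Iitaka dimension 0, then $D^+=0$.
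\end{lemma}

\begin{proof}
We may replace $F$ by a bounded minimal model. By (B1), there is a bounded birational contraction $F\drar F'$ that contracts exactly $D^+|_F$. On $F'$, the divisor $R$ has degree $\lesssim t$, and therefore so does $L$. Choose an effective representative of $L$ containing no component of $D^+$. Its restriction to $F$ is the strict transform of its image in $F'$. So $L$ has degree $\lesssim t$ on $F$ as well. As $R\lesssim L$, the coefficients of $R^h$ are $\lesssim t$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(f,R)$ be admissible of level $r$, where $f\colon X\to Z$ is a $K$-trivial fibration and $\dim Z>0$. Then, there are a number $0<u\leq r$, a bounded klt Calabi--Yau pair isomorphic to $Z$ in codimension 1, an effective divisor $A$ with bounded support on it, and a degenerate divisor $V$, such that
\[
R'=R^h_{\geq u}+V+f^*A\asymp L.
\]
Moreover, let $A^+$ be the sum of the components of $A$ with coefficient $\gg u$.
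\begin{enumerate}
\item If $A^+$ is big, then $u=r$.
\item Otherwise, the Iitaka fibration $f'$ of $V+f^*A^+$ has a base of smaller dimension, and $(f',R')$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R^v=f^*A^v+V$. Let $\bar A_u$ be the sum of $A^v$ and the push-forward to $Z$ of the divisor $A_u$ of Lemma \ref{lem:truncate}. After increasing $c$, we have $f^*\bar A_u\preceq c(L+uN)$.

By Lemma \ref{lem:polarize}(2) and Theorem \ref{thm:known}(2), there is a constant $m$ such that $|mH|$ is birational for every big integral divisor $H$ on $Z$. Hence $-K_Z\preceq c_1H$, where $c_1=(n+1)m$. Call $u$ \emph{small} if $2cc_1uH\preceq\bar A_u$ for some such $H$. In that case $2cuN\preceq f^*\bar A_u$, and, as in \eqref{eq:absorb}, $f^*\bar A_u\lesssim L$.

Let $u$ be the largest small number among $r,r/2,r/4,\dots$; it exists by Lemma \ref{lem:truncate}(1). By Lemma \ref{lem:adapt}, there is a bounded pair on which $\bar A_u\sim_\RR A$ with $A$ as required. Lemma \ref{lem:truncate}(3) then gives $R'\asymp L$.

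If $A^+$ is big and $u<r$, then $2u$ is small, a contradiction. This proves (1).

Suppose $A^+$ is not big. Take a bounded good minimal model of $A^+$, and let $S$ be a general fiber of its Iitaka fibration. Then $\dim S>0$ and $A^+|_S=0$. So $A$, and hence $A_u$, has degree $\lesssim u$ on $S$. As $V$ is degenerate, the composition of $f$ with this Iitaka fibration is $f'$. Now (2) follows from Lemma \ref{lem:truncate}(5).
\end{proof}

\begin{proposition}\label{prop:comparable}
If there is an admissible pair, then $X$ has a bounded structure for which $L\asymp R$, with $R$ an effective divisor with bounded support.
\end{proposition}

\begin{proof}
The claim is that there is an admissible pair whose base is a point. Assume that there is none.

{\bf Step 1:} We find a number $t$ and a big integral divisor $H$ with $tH\lesssim L$, together with an admissible $K$-trivial pair whose horizontal coefficients are all $\lesssim t$.

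By Proposition \ref{prop:gentype}, there is an admissible pair $(f,R)$ with $f$ a $K$-trivial fibration. Choose one with $\dim Z$ minimal, and let $t$ be its level. Then case (1) of Lemma \ref{lem:step} occurs. So we can take $H=\Supp R^h_{\geq t}+f^*A^+$.

Let $D^+$ be the sum of the components of $R^h$ with coefficient $\gg t$. It is not big on $F$, so its Iitaka fibration over $Z$ is equivalent to a $K$-trivial fibration $f_0$. By (B1), $(f_0,R)$ is admissible. By Lemma \ref{lem:rigid}, its horizontal coefficients are $\lesssim t$.

{\bf Step 2:} We enlarge the fibers again, keeping $t$ fixed.

Among the admissible $K$-trivial pairs with horizontal coefficients $\lesssim t$, choose $(f,R)$ with $\dim Z$ minimal. By Lemma \ref{lem:integral} on $F$, its level satisfies $r\asymp t$. Apply Lemma \ref{lem:step}. The multiplicities of the divisors $f^*Q$ are bounded, by Lemma \ref{lem:polarize}. So every component of $R'$ with coefficient $\gg t$ lies in $V+f^*A^+$.

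In case (2), this divisor has Iitaka dimension 0 on the fiber of $f'$. By Lemma \ref{lem:rigid}, the horizontal coefficients of $(f',R')$ are then $\lesssim t$, against the minimality of $\dim Z$. So case (1) occurs. With $D=\Supp R^h_{\geq r}$, we obtain
\begin{equation}\label{eq:deep}
L\asymp tD+V+f^*A,\qquad A\gtrsim sH_1,\qquad s\gg t,
\end{equation}
where $H_1$ is a bounded ample divisor on the bounded model of $Z$.

{\bf Step 3:} We compare two bounded structures on $Z$.

By Lemma \ref{lem:polarize}, we have $D\sim_\RR E_1+f^*Q_1$ for some bounded structure on $X$. By Lemma \ref{lem:vertical}(1), $-Q_1\lesssim H_1$. So $A'=A+tQ_1$ satisfies $A'\gtrsim sH_1$.

Apply Lemma \ref{lem:adapt} to $A'$. We get a second bounded model of $Z$, with a bounded ample divisor $H_2$, on which $A'\sim_\RR A''\geq0$ with $A''$ of bounded support. By Lemma \ref{lem:integral}, $A'\gtrsim sH_2$. Lemma \ref{lem:polarize} gives a second bounded structure on $X$, for which $D\sim_\RR E_2+f^*Q_2$.

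Since $E_1+f^*(Q_1-Q_2)\sim_\RR E_2$, Lemma \ref{lem:vertical}(1), applied in each structure, gives
\[
Q_2-Q_1\lesssim H_1,\qquad Q_1-Q_2\lesssim H_2 .
\]
As $s\gg t$, it follows that $A+tQ_2\asymp A'$. By \eqref{eq:deep},
\[
L\asymp tE_2+V+f^*A''.
\]
This divisor has bounded support for the second structure, a contradiction.
\end{proof}

\subsection{Translations}
The divisors comparable to those with a given support need not lie in a polyhedral cone; this happens already on the square of an elliptic curve. We correct this with translations, as in \cite{Kaw97,FHS25}.

\begin{lemma}\label{lem:translate}
Let $f\colon X\to Z$ be a bounded $K$-trivial fibration. Let $E\geq0$ have bounded support and coefficients $\lesssim t$, and suppose $L|_F\equiv E|_F$. Then, there is a birational automorphism $\tau$ of $X$ over $Z$, not necessarily bounded, such that $\tau^*L\sim_\RR E'$ modulo vertical divisors, where $E'\geq0$ has bounded support and coefficients $\lesssim t$.
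\end{lemma}

\begin{proof}
Let $K$ be the function field of $Z$ over $k$, and $F_K$ the generic fiber. By (B2), the classes on $X$ that are numerically trivial on $F$, modulo vertical classes, form the finite-dimensional space $\Pic^0(F_K)(K)\otimes\RR$.

The group $J=\Aut^0(F_K)$ is an abelian variety, isogenous to the Albanese variety of $F_K$ through the orbit map \cite{Kaw85,Amb05}. Define $\lambda_E(\tau)=\tau^*E-E$. This map is linear in $E$ and in $\tau$, and it depends only on the numerical class of $E|_F$. As $E$ is big on $F$, it is ample on a general orbit. So
\[
\lambda_E\colon J(K)\otimes\RR\to\Pic^0(F_K)(K)\otimes\RR
\]
is an isomorphism.

Fix $\tau_1,\dots,\tau_b\in J(K)$ forming a basis of the source. They are bounded birational automorphisms of $X$ over $Z$, and they are isomorphisms in codimension 1 since $X$ is terminal. For $w\in\mathbb Z^b$, write $\tau_w=\prod\tau_j^{w_j}$.

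Modulo vertical classes, we have $L=E+\lambda_E(y)$ for some $y\in\RR^b$. Since $\lambda_L=\lambda_E$, we get $\tau_w^*L=E+\lambda_E(y+w)$. Choose $w$ with $y+w\in[0,1]^b$. Then $\tau_w^*L$ is a convex combination of the $2^b$ divisors $\tau_{w'}^*E$ with $w'\in\{0,1\}^b$.
\end{proof}

\begin{proposition}\label{prop:polytope}
Suppose that $X$ is bounded and $L\asymp R$, where $R\geq0$ has bounded support. Then, for some birational automorphism $\tau$ of $X$, the divisor $\tau^*L$ is $\RR$-linearly equivalent to an effective divisor with bounded support.
\end{proposition}

\begin{proof}
Let $t_1\gg t_2\gg\cdots$ represent the orders of magnitude of the coefficients of $R$. Let $M_j$ be the sum of the components with coefficient $\gtrsim t_j$, so that $R\asymp\sum t_jM_j$. The Iitaka fibrations of the $M_j$ are bounded and nested. If $M_j$ is not big, it is vertical for its own Iitaka fibration, by Lemma \ref{lem:rigid}. So, in all cases, $M_j$ is comparable to the pull-back of a bounded ample divisor from the base.

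Discard each index whose fibration equals the previous one. Applying Lemma \ref{lem:base} over $k$ successively, we obtain a bounded tower
\[
X=Z_p\to Z_{p-1}\to\dots\to Z_0=\mathrm{pt},\qquad L\asymp\textstyle\sum_{j=1}^p t_j\pi_j^*H_j .
\]
Here $H_j$ is bounded and ample on $Z_j$, and $\pi_j\colon X\to Z_j$ is a $K$-trivial fibration for $j<p$. Put $t_{p+1}=0$, and let $A_j$ be the sum of the pull-backs to $Z_j$ of the $t_lH_l$ with $l\leq j$. By Lemma \ref{lem:vertical}(1), we have
\begin{equation}\label{eq:inv}
\pi_j^*A_j\lesssim L,\qquad\text{and}\qquad \pi_j^*A\preceq L\ \Longrightarrow\ A\lesssim A_j .
\end{equation}
Both properties are preserved if $L$ is pulled back by a birational automorphism over $Z_j$.

We prove the following by descending induction on $j$: after a birational automorphism over $Z_j$, we have $L\sim_\RR E$ modulo $\pi_j$-vertical divisors, where $E\geq0$ has bounded support and coefficients $\lesssim t_{j+1}$. For $j=p$ this is trivial, and for $j=0$ it is the claim.

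Assume it for some $j\geq1$. By Lemma \ref{lem:vertical}(2), we can absorb the degenerate part in $E$ and write
\[
L\sim_\RR E+\pi_j^*A.
\]
By \eqref{eq:inv} and Lemma \ref{lem:vertical}(1), $A\asymp A_j$. So, on the general fiber $S$ of $Z_j\to Z_{j-1}$, we have $A|_S\asymp t_jH_j|_S$. By (B2) and (B3), the classes $A|_S/t_j$ converge, in the image of $N^1(Z_j)\to N^1(S)$, to a class that is big over $k$.

This limit has a neighborhood in that image which is a rational polytope of big classes. Each vertex is the restriction of an effective divisor on $Z_j$ defined over $k$. Hence, on the general fiber of $\pi_{j-1}$, the divisor $L$ is numerically equivalent to an effective divisor on $X$ with bounded support and coefficients $\lesssim t_j$. Lemma \ref{lem:translate} completes the inductive step.
\end{proof}

\section{Proof of the main statements}\label{sec:main}

\subsection{The boundedness criterion}
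We keep the conventions of \S\ref{subs:bounded}.

\begin{theorem}\label{thm:technical}
Let $X$ be a sequence of Calabi--Yau $n$-folds, $n\geq3$, with nef and big $\QQ$-Cartier $\QQ$-divisors $L$. Suppose that the pull-back of $L$ to a $\QQ$-factorial terminalization has an admissible pair. Then, $X$ is bounded.
\end{theorem}

\begin{proof}
By the base point free theorem, $L$ is semiample and defines a birational morphism $X\to X_L$. By Propositions \ref{prop:comparable} and \ref{prop:polytope}, there is a bounded minimal model on which $L$ is $\RR$-linearly equivalent to an effective divisor with bounded support.

Consider the cone of effective divisors with that support over $k$. By Theorem \ref{thm:gmm} and the geography of log models \cite{SC11}, it is a finite union of rational polyhedral cones, on each of which a single birational contraction is a semiample model for all members. For almost all $i$, the divisor $L$ lies in the same cone, and it is a positive combination of the same set of rational generators. So $X_L$ is the ample model of their sum, and it is bounded by (B1). By Theorem \ref{thm:known}(4), $X$ is bounded.
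\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take any sequence of such varieties. By Lemma \ref{lem:visible}, $K_G+D|_G$ is big. Its volume is at most $v$, so $\Supp R^h$ is bounded on the fibers. Thus $(X'\drar Y,R)$ is admissible, and Theorem \ref{thm:technical} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fibers}]
In case (1), let $R$ be a general member of the system on the terminalization $X'$. Resolve the system and take the Stein factorization $W\to Y$. Since there are no fixed components, $R$ is the push-forward of the pull-back $M$ of an ample divisor on $Y$. In particular, it is vertical. As $G$ is of general type, $K_W+jM$ is big for large $j$. Pushing forward to $X'$, we see that $R$ is big. So Theorem \ref{thm:general} applies, with $D|_G=0$.

In case (2), $|mH|$ is birational for a fixed $m$, by Theorem \ref{thm:known}(2). It maps the general fiber birationally onto a variety of degree at most $m^nv$, which gives a bounded structure. Let $R$ be the pull-back of a member of $|mH|$. On the fiber, the components of $R$ that are not contracted by this map have total degree at most $m^nv$. The contracted ones are bounded by Lemma \ref{lem:visible}. So Theorem \ref{thm:technical} applies.
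\end{proof}

\subsection{Fibrations in curves}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
As $X$ is not uniruled, the genus is positive. If it is at least two, we apply Corollary \ref{cor:fibers}(1) with $v=2g-2$.

If the genus is one, $L$ is not big, by Lemma \ref{lem:visible}. It is nef of Iitaka dimension $n-1$, hence semiample, and it defines an elliptic fibration $X\to Z$. By \cite[Proposition~2.13]{FX26} and \cite[Theorem~5.4]{BDCS24}, $Z$ is rationally connected and carries a klt Calabi--Yau pair of bounded index. So it is bounded, by Theorem \ref{thm:known}(5). The boundedness of $X$ now follows from \cite[Theorem~A]{EFGMS} and \cite[Theorem~6.18]{FHS25}, as in the proof of \cite[Theorem~4.1]{FX26}.

Conversely, each member of a bounded set has a very ample divisor $L$ with $L^n$ bounded. The system spanned by $n$ general members of $|L|$ has finitely many base points, all in the smooth locus. Its fibers are curves of degree $L^n$, hence of bounded genus.
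\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005).

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[Bir23a]{Bir23a} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023).

\bibitem[Bir23b]{Bir23b} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[Bir24]{Bir24} C.~Birkar, \emph{Boundedness of Fano type fibrations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BDCS24]{BDCS24} C.~Birkar, G.~Di~Cerbo, and R.~Svaldi, \emph{Boundedness of elliptic Calabi--Yau varieties with a rational section}, J. Differential Geom. \textbf{128} (2024).

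\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[dFM09]{dFM09} T.~de~Fernex and M.~Musta\c{t}\u{a}, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[EL20]{EL20} L.~Ein and R.~Lazarsfeld, \emph{The Konno invariant of some algebraic varieties}, arXiv:1808.04331.

\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, and R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, preprint (2025).

\bibitem[FHS25]{FHS25} S.~Filipazzi, C.~D.~Hacon, and R.~Svaldi, \emph{Boundedness of elliptic Calabi--Yau threefolds}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem[FX26]{FX26} S.~Filipazzi and F.~Xu, \emph{On the boundedness of elliptic Calabi--Yau 4-folds}, arXiv:2607.27048.

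\bibitem[Gro94]{Gro94} M.~Gross, \emph{A finiteness theorem for elliptic Calabi--Yau threefolds}, Duke Math. J. \textbf{74} (1994).

\bibitem[HMX13]{HMX13} C.~D.~Hacon, J.~McKernan, and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013).

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem[HJL26]{HJL26} Z.~Hu, Y.~Ji, and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[JJZ25]{JJZ25} X.~Jiang, J.~Jiao, and M.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, arXiv:2504.05243.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985).

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997).

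\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KP17]{KP17} S.~J.~Kov\'acs and Z.~Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[Loo14]{Loo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014).

\bibitem[Ope26]{Ope26} OpenAI, preprint on log abundance (2026), github.com/openai/math.

\bibitem[PX17]{PX17} Z.~Patakfalvi and C.~Xu, \emph{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. \textbf{4} (2017); arXiv:1503.08668.

\bibitem[SC11]{SC11} V.~V.~Shokurov and S.~R.~Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011).

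\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[Voi22]{Voi22} C.~Voisin, \emph{On fibrations and measures of irrationality of hyper-K\"ahler manifolds}, arXiv:2201.07037.

\bibitem[Xu26]{Xu26} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\bibitem[Zhu26]{Zhu26} H.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2610.13178.

\end{thebibliography}

\end{document}
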